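\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{reNec}{Proposition~\ref{prop:nec}}
\newtheorem*{reMin}{Proposition~\ref{prop:min}}
\newtheorem*{reTransfer}{Proposition~\ref{prop:transfer}}
\newtheorem*{reMain}{Theorem~\ref{thm:main}}
\newtheorem*{reSC}{Corollary~\ref{cor:sc}}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the Characterization of Clone Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
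\maketitle

\begin{abstract}
A clone set of an election is a group of candidates that no voter separates,
and the family of all such groups is the election's clone structure. Elkind,
Faliszewski and Slinko characterized clone structures by five axioms. We give a
short, self-contained proof of their theorem. It is a single induction, and it
needs neither a decomposition tree nor a classification of irreducible families.
The same induction shows that two of the axioms can be replaced by one condition
on pairs of sets, and that every clone structure arises from a single-crossing
election with three voters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Candidates in an election often come in groups, such as the nominees of one
party or the variants of one proposal. If every voter ranks the members of a
group next to each other, the group is called a \emph{clone set}. Such sets were
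introduced by Tideman~\cite{Tid} and, under another name, by Laffond et
al.~\cite{LLL}. The clone sets of an election can be nested and can overlap, but
not in arbitrary ways. Elkind, Faliszewski and Slinko~\cite{EFS} found five
axioms that describe exactly which families of clone sets occur, and represented
these families by PQ-trees~\cite{BL}. Berker et al.~\cite{Ber} later used this
representation to design voting rules that are robust to cloning.

The difficult direction of the characterization is to build an election from a
family that satisfies the axioms. The proofs we know of first establish a
structure theorem. Elkind et al.\ show that the axioms are preserved by
embedding and collapsing, classify the irreducible families, and then embed one
election into another. Alternatively, one can start from the decomposition
theorem for weakly partitive families of Chein, Habib and Maurer~\cite{CHM}
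(see also~\cite{HP}), exclude one of its three types of tree nodes, and build an
election along the tree. On either route, much of the work goes into showing
that overlapping sets line up along a path.

Our aim is to remove that step. We take a minimal member of the family with at
least two elements and collapse it to one candidate, \emph{even if other members
overlap it}. An overlapped minimal member is a pair, and two set identities
show that one choice of order for this pair takes care of all the overlapping
sets at once. This gives the full characterization
\cite[Theorem~3.12]{EFS}. The same construction proves, and combines, two
further theorems of that paper: three voters suffice \cite[Theorem~4.1]{EFS},
and single-crossing elections suffice \cite[Theorem~6.3]{EFS}. The main text
states the results and explains the idea. Complete proofs are in the appendix,
and they use no outside results.

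\section{Preliminaries}\label{sec:prelim}

Let $C$ be a finite non-empty set of \emph{candidates}. A \emph{ranking} is a
linear order on $C$, and a \emph{profile} $\calR=(R_1,\dots,R_n)$ is a list of
$n\ge1$ rankings, one for each voter. We also write $\succ_i$ for $R_i$. An
\emph{interval} of a ranking is a non-empty set of candidates that occupy
consecutive positions in it.

Sets $X$ and $Y$ \emph{overlap}, written $X\bowtie Y$, if $X\cap Y$,
$X\setminus Y$ and $Y\setminus X$ are all non-empty. We write $X\sd Y$ for the
symmetric difference and $X+x$ for $X\cup\{x\}$. Two set families \emph{agree}
on $X$ if $X$ belongs to both or to neither.

\begin{definition}
A \emph{clone set} of a profile $\calR$ is a set that is an interval of every
ranking in $\calR$. We denote the family of these sets by $\calC(\calR)$. A
family $\calF\subseteq 2^C$ is a \emph{clone structure} if $\calF=\calC(\calR)$
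for some profile $\calR$ over $C$; we then say that $\calR$ \emph{implements}
$\calF$.
\end{definition}

\section{Axiomatic Characterization via Minimal Sets}\label{sec:char}

We begin by recalling the axioms of~\cite{EFS}. Sets $B_0,\dots,B_{k-1}$, where
$k\ge3$, form a \emph{bicycle chain} if, for all indices $i$ modulo $k$,
\[
B_{i-1}\bowtie B_i,\qquad B_{i-1}\cap B_i\cap B_{i+1}=\emptyset,\qquad
B_i\subseteq B_{i-1}\cup B_{i+1}.
\]
The axioms for a family $\calF\subseteq2^C$ are as follows.
\begin{description}
\item[A1.] $\calF$ contains $C$ and all singletons, but not $\emptyset$.
\item[A2.] If $X,Y\in\calF$ intersect, then $X\cup Y,\ X\cap Y\in\calF$.
\item[A3.] If $X,Y\in\calF$ overlap, then $X\setminus Y,\ Y\setminus X\in\calF$.
\item[A4.] For each $X\in\calF$, at most two sets are inclusion-minimal among
  the members of $\calF$ that strictly contain $X$.
\item[A5.] No members of $\calF$ form a bicycle chain.
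\end{description}

\begin{proposition}\label{prop:nec}
Every clone structure satisfies A1--A5.
\end{proposition}

For the converse we will not use A4, and we will use only one consequence of A5.
If $X\bowtie Y$, then $X$, $Y$ and $X\sd Y$ are the pairwise unions of three
disjoint non-empty sets, so they form a bicycle chain. Hence A5 implies the
following axiom.
\begin{description}
\item[A6.] If $X,Y\in\calF$ overlap, then $X\sd Y\notin\calF$.
\end{description}

We remark that these conditions have a long history. Up to the convention on
$\emptyset$, the families satisfying A1--A3 are the weakly partitive
families~\cite{CHM,HP}. Essentially the same closure rules define the complete
collections of Meidanis et al.~\cite{MPT} and the patchworks of
Bergman~\cite{Bergman}. Given A2 and A3, axiom A6 is equivalent to Bergman's
condition that no three members are pairwise adjacent. Using a structure
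theorem, he shows that this condition yields one ranking in which all members
are intervals; here we must also ensure that no other set is a clone set. For
two voters, clone structures correspond to interval posets of permutations,
studied by Tenner~\cite{Ten} and by Bouvel et al.~\cite{BCI}. Thus, the
sufficiency of A1--A3 and A6 could also be derived from known structure theory.
Our contribution is a proof that does without that theory.

The proof rests on two observations. Call $D\in\calF$ \emph{minimal} if
$|D|\ge2$ and every member of $\calF$ strictly contained in $D$ is a singleton.
The first observation is essentially \cite[Proposition~A.3]{EFS}.

\begin{proposition}\label{prop:min}
Let $\calF$ satisfy A2 and A3. If a minimal member $D$ overlaps some member of
$\calF$, then $|D|=2$.
\end{proposition}

\begin{definition}
A \emph{neighbor} of $D$ in $\calF$ is a non-empty set $W\subseteq C\setminus D$
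such that both $W$ and $W\cup D$ belong to $\calF$.
\end{definition}

The second observation is the one that replaces the structure theorem. It says
that the way a pair attaches to one neighbor determines the way it attaches to
every other neighbor.

\begin{proposition}\label{prop:transfer}
Let $\calF$ satisfy A2 and A3, and let $W$ and $Z$ be neighbors of a pair
$D=\{x,y\}$ in $\calF$. Then
\[
W+x\in\calF\iff
\begin{cases}
Z+x\in\calF&\text{if } W\cap Z\neq\emptyset,\\
Z+y\in\calF&\text{if } W\cap Z=\emptyset.
\end{cases}
\]
\end{proposition}

To implement $\calF$, we collapse a minimal member $D$ to a candidate $d$,
implement the smaller family, and then expand $d$ in each ranking. If $|D|\ge3$,
nothing overlaps $D$, and it is enough to shuffle $D$ so that no new clone set
appears inside it. If $D=\{x,y\}$, we order $x$ and $y$ so as to get the sets
$Z+x$ and $Z+y$ right for a single neighbor $Z$.
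Proposition~\ref{prop:transfer} applies both to $\calF$ and to the clone
structure of the new profile, so all other neighbors are then right as well.

\begin{example}\label{ex:pair}
Let $\calF_1$ consist of all intervals of $a\succ x\succ y\succ b$, and let
$\calF_2$ be $\calF_1$ without $\{a,x\}$ and $\{y,b\}$. In both families
$D=\{x,y\}$ is minimal, its neighbors are $\{a\}$ and $\{b\}$, and collapsing it
leaves the intervals of $a\succ d\succ b$. For $\calF_1$ we place $x$ next to
$a$ in every vote, and $\{y,b\}$ becomes a clone set along with $\{a,x\}$. For
$\calF_2$ we swap $x$ and $y$ in one vote, and both of these clone sets
disappear.
\end{example}

Several ingredients of this construction come from~\cite{EFS}: induction by
collapsing, reversing a block in one vote to destroy unwanted clone sets (their
Proposition~3.11), and interleaving to destroy the clone sets inside a block
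(their Proposition~B.1). They collapse only sets that no member overlaps, which
is why they have to classify the families that have no such set to collapse.

\begin{theorem}\label{thm:main}
For a family $\calF\subseteq2^C$ the following are equivalent:
\textup{(a)} $\calF$ is a clone structure;
\textup{(b)} $\calF$ satisfies A1--A5;
\textup{(c)} $\calF$ satisfies A1--A3 and A6;
\textup{(d)} $\calF$ is implemented by a three-voter profile.
\end{theorem}

The equivalence of (a) and (b) is the characterization of Elkind et al. Note
that (c) can be tested by looping over pairs of members. So an explicitly listed
family can be recognized in logarithmic space without the graph connectivity
test used in \cite[Appendix~A.1]{EFS}.

\section{Clone Structures in Single-Crossing Elections}\label{sec:sc}

A profile is \emph{single-crossing} if its voters can be ordered so that the
preference between any two candidates changes at most once along this order.
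For the voter order $1,2,3$, this means that on each pair of candidates voter~2
agrees with voter~1 or with voter~3.

Elkind et al.\ implement every clone structure by a single-crossing profile,
using a separate construction that may produce exponentially many votes. They
ask whether polynomially many suffice \cite[Appendix~E]{EFS}. Discarding
repeated votes already leaves at most $\binom{|C|}{2}+1$ of them. Our induction
gives the best possible bound.

\begin{corollary}\label{cor:sc}
Every clone structure is implemented by a single-crossing profile with three
voters.
\end{corollary}

Two voters are not always enough. In a ranking of three candidates, two of the
three pairs are intervals. Any two such rankings therefore share a two-element
interval, whereas the family consisting of $C$ and the singletons has no
two-element member.

\section{Conclusions and Future Work}\label{sec:concl}

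We have proved the characterization of clone structures by collapsing one
minimal set at a time, and obtained a three-voter single-crossing implementation
from the same construction. Elkind et al.\ also ask which clone structures arise
in single-peaked elections. Our expansion step need not preserve
single-peakedness, and it would be interesting to see whether a refinement of it
answers that question.

\begin{thebibliography}{99}

\bibitem{Bergman}
G.~M. Bergman. A type of algebraic structure related to sets of intervals.
\emph{Order}, doi:10.1007/s11083-021-09577-0. arXiv:2011.07399.

\bibitem{Ber}
R.~E. Berker, S.~Casacuberta, I.~Robinson, C.~Ong, V.~Conitzer, and E.~Elkind.
From independence of clones to composition consistency: A hierarchy of barriers
to strategic nomination. In \emph{Proceedings of EC}, 2025. arXiv:2502.16973.

\bibitem{BL}
K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property,
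interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13:335--379, 1976.

\bibitem{BCI}
M.~Bouvel, L.~Cioni, and B.~Izart. The interval posets of permutations seen from
the decomposition tree perspective. arXiv:2110.10000, 2021.

\bibitem{CHM}
M.~Chein, M.~Habib, and M.~C. Maurer. Partitive hypergraphs.
\emph{Discrete Mathematics}, 37:35--50, 1981.

\bibitem{EFS}
E.~Elkind, P.~Faliszewski, and A.~Slinko. Clone structures in voters'
preferences. In \emph{Proceedings of EC}, pages 496--513, 2012. Numbering refers
to the October 2011 version, arXiv:1110.3939.

\bibitem{HP}
M.~Habib and C.~Paul. A survey of the algorithmic aspects of modular
decomposition. \emph{Computer Science Review}, 4:41--59, 2010.

\bibitem{LLL}
G.~Laffond, J.~Lain\'e, and J.-F. Laslier. Composition-consistent tournament
solutions and social choice functions. \emph{Social Choice and Welfare},
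13:75--93, 1996.

\bibitem{MPT}
J.~Meidanis, O.~Porto, and G.~P. Telles. On the consecutive ones property.
\emph{Discrete Applied Mathematics}, 88:325--354, 1998.

\bibitem{Ten}
B.~E. Tenner. Interval posets of permutations. arXiv:2007.06142, 2020.

\bibitem{Tid}
T.~N. Tideman. Independence of clones as a criterion for voting rules.
\emph{Social Choice and Welfare}, 4:185--206, 1987.

\end{thebibliography}

\appendix

\section{Material Missing from Section~\ref{sec:char}}\label{app:char}

\begin{reNec}
Every clone structure satisfies A1--A5.
\end{reNec}
\begin{proof}
Axioms A1--A3 hold for the intervals of each ranking, and hence for the common
intervals of a profile. For the other two axioms, fix one ranking of the profile.

A clone set that strictly contains a clone set $X$ contains the candidate just
above $X$ or the one just below $X$. If two minimal such sets contain the same
one of these candidates, then their intersection is a clone set that strictly
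contains $X$, so they are equal. This proves A4.

Suppose that some clone sets form a bicycle chain. Let $c$ be the highest-ranked
candidate in their union, say $c\in B_i$. Then $c$ also lies in $B_{i-1}$ or in
$B_{i+1}$. Two intervals with the same top element are nested, so they cannot
overlap. This contradiction proves A5.
\end{proof}

\begin{reMin}
Let $\calF$ satisfy A2 and A3. If a minimal member $D$ overlaps some member of
$\calF$, then $|D|=2$.
\end{reMin}
\begin{proof}
If $X\in\calF$ overlaps $D$, then $D\cap X$ and $D\setminus X$ are members
strictly contained in $D$. Hence both are singletons.
\end{proof}

\begin{reTransfer}
Let $\calF$ satisfy A2 and A3, and let $W$ and $Z$ be neighbors of a pair
$D=\{x,y\}$ in $\calF$. Then $W+x\in\calF$ is equivalent to $Z+x\in\calF$ if
$W\cap Z\ne\emptyset$, and to $Z+y\in\calF$ if $W\cap Z=\emptyset$.
\end{reTransfer}
\begin{proof}
Suppose that $W+x\in\calF$. In the first case we apply A2 twice, and in the
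second case we apply A3:
\begin{align*}
Z+x&=\bigl((Z\cup D)\cap(W+x)\bigr)\cup Z\ \in\calF
   &&\text{if } W\cap Z\ne\emptyset,\\
Z+y&=(Z\cup D)\setminus(W+x)\ \in\calF
   &&\text{if } W\cap Z=\emptyset.
\end{align*}
For the converses, exchange $W$ with $Z$, and in the second case also $x$ with
$y$.
\end{proof}

\begin{reMain}
For a family $\calF\subseteq2^C$ the following are equivalent:
\textup{(a)} $\calF$ is a clone structure;
\textup{(b)} $\calF$ satisfies A1--A5;
\textup{(c)} $\calF$ satisfies A1--A3 and A6;
\textup{(d)} $\calF$ is implemented by a three-voter profile.
\end{reMain}
\begin{proof}
Clearly (d) implies (a). Proposition~\ref{prop:nec} shows that (a) implies (b),
and (b) implies (c) because A5 implies A6. We prove that (c) implies (d) by
induction on $|C|$, the case $|C|=1$ being trivial.

Let $|C|\ge2$. Since $C\in\calF$, there is a minimal member $D$. Merge $D$ into
one candidate $d$. The subsets of the new candidate set correspond to the
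subsets of $C$ that contain $D$ or are disjoint from it, and this correspondence
preserves unions, intersections and differences. So the members of $\calF$ of
this kind give a family $\calF'$ that satisfies A1--A3 and A6. By induction,
$\calF'=\calC(\calR')$ for a three-voter profile $\calR'$.

Form $\calR$ by replacing $d$ in each ranking of $\calR'$ with an ordering of
$D$, to be chosen below, and put $\calG=\calC(\calR)$. Whatever orderings we
choose, $\calG$ satisfies A1--A3, and
\begin{equation}\label{eq:agree}
\text{$\calF$ and $\calG$ agree on every set that contains $D$ or is disjoint
from $D$.}
\end{equation}
It remains to make them agree on the sets strictly inside $D$ and on the sets
that overlap $D$.

\medskip\noindent\textbf{Case 1: $D=\{d_1,\dots,d_k\}$ with $k\ge3$.}\quad
The voters order $D$ as follows, where voters 2 and 3 put all even indices
before all odd ones:
\begin{align*}
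R_1&:\ d_1\succ d_2\succ d_3\succ\dots\succ d_k,\\
R_2&:\ (d_2\succ d_4\succ\cdots)\succ(d_1\succ d_3\succ\cdots),\\
R_3&:\ (d_2\succ d_4\succ\cdots)\succ(\cdots\succ d_3\succ d_1).
\end{align*}
Let $X\subseteq D$ be a clone set with $|X|\ge2$. By $R_1$, it contains
candidates of both parities. Then $R_2$ gives $d_1\in X$, so $R_1$ gives
$d_2\in X$, and finally $R_3$ gives $X=D$. Thus $D$ is minimal in $\calG$ as
well as in $\calF$. In both families the members strictly inside $D$ are exactly
the singletons, and by Proposition~\ref{prop:min} neither family has a member
that overlaps $D$. Hence $\calF=\calG$.

\medskip\noindent\textbf{Case 2: $D=\{x,y\}$.}\quad
Both families contain $\{x\}$ and $\{y\}$, so only the sets overlapping $D$
remain. By~\eqref{eq:agree}, $D$ belongs to both families and has the same
neighbors in both. If a member $X$ of either family overlaps $D$, then
$W=X\setminus D$ is a neighbor by A2 and A3, and $X$ is $W+x$ or $W+y$. If there
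are no neighbors, any orderings of $D$ will therefore do.

Otherwise, fix a neighbor $Z$. In each ranking, $Z$ lies directly above or
directly below the block $D$. So exactly one of $Z+x$ and $Z+y$ is an interval,
and by ordering $x$ and $y$ we choose which. These two sets overlap and their
symmetric difference is $D\in\calF$, so by A6 at most one of them is in $\calF$.
\begin{itemize}
\item If one of them is in $\calF$, make it an interval for all three voters.
\item If neither is, make $Z+x$ an interval for voter 1 and $Z+y$ an interval
  for voter 3.
\end{itemize}
Now $\calF$ and $\calG$ agree on $Z+x$ and on $Z+y$. By
Proposition~\ref{prop:transfer}, applied to each of the two families, they agree
on $W+x$ for every neighbor $W$, and by symmetry also on $W+y$. Hence
$\calF=\calG$.
\end{proof}

\section{Material Missing from Section~\ref{sec:sc}}\label{app:sc}

\begin{reSC}
Every clone structure is implemented by a single-crossing profile with three
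voters.
\end{reSC}
\begin{proof}
We run the induction above with the added requirement that, on each pair of
candidates, voter~2 agrees with voter~1 or with voter~3. A pair not contained in
$D$ inherits this property from $\calR'$, so consider the pairs inside $D$.

In Case~1, voter~2 agrees with voter~1 on pairs of odd indices, and with voter~3
on all other pairs.

In Case~2, suppose that $Z+x\in\calF$, and fix $z\in Z$. Then $x\succ_i y$ holds
exactly when voter $i$ ranks $z$ above $d$ in $\calR'$. So the pair $\{x,y\}$
inherits the property from the pair $\{z,d\}$. The case $Z+y\in\calF$ is
symmetric. If neither set is in $\calF$, or if $D$ has no neighbors, the
construction leaves voter~2's order on $D$ free, and we let it copy voter~1's.
\end{proof}

\end{document}
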